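\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=black, citecolor=black, linkcolor=black]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\src}{\mathsf{s}}
\newcommand{\rng}{\mathsf{r}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\cA}{\mathcal{A}^\rho}
\newcommand{\cB}{\mathcal{B}^\rho}
\newcommand{\cC}{\mathcal{C}^\rho}
\newcommand{\cF}{\mathcal{F}^\rho}
\newcommand{\cH}{\mathcal{H}^\rho}
\newcommand{\Sb}{\mathcal{S}^\rho_\mathsf{b}}
\newcommand{\Cc}{\mathcal{C}^\rho_\mathsf{c}}
\newcommand{\Cr}{\mathcal{C}^\rho_\mathsf{r}}
\newcommand{\Cm}{\mathcal{C}^\rho_\mathsf{m}}
\newcommand{\supp}{\mathrm{supp}}

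\title{Convolution in Fell Bundles, One Column at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bice showed that the reduced C*-algebra of a Fell bundle over an arbitrary \'etale groupoid is an algebra of sections under convolution, contained in a `big' C*-algebra of the same kind. We give a short proof in the same generality. Each convolution sum is recognised as one coordinate of a bounded operator applied to a vector in a Hilbert module, so it converges by continuity alone. Associativity and the C*-identity are then inherited from operators.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}

Elements of the reduced C*-algebra of a Fell bundle $\rho:B\twoheadrightarrow\Gamma$ are traditionally operators, but one would often prefer to compute with them as sections of $\rho$. For this their products must still be given by convolution, even though the sums involved are infinite and need not converge absolutely.

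Bice \cite{Bice} settled the matter for all Fell bundles over all \'etale groupoids. To each section $a$ he attaches the norm $\|a\|_\bb\in[0,\infty]$ of convolution by $a$ on finitely supported sections. His main theorem \cite[Theorems 3.4, 3.7, 3.9 and Corollary 3.10]{Bice} says that
\[\cB=\{a:\|a\|_\bb<\infty\text{ and the convolutions }a^*a\text{ and }aa^*\text{ are defined}\}\]
is a C*-algebra under convolution, that the closure $\Cr$ of the usual algebra $\Cc$ of compactly supported sections is a C*-subalgebra, and that the left regular representation is faithful on $\cB$ and takes $\Cr$ onto the classical reduced C*-algebra. Neither $\Gamma$ nor its unit space need be second countable, locally compact or Hausdorff, and the bundle need not be saturated or have units.

Our purpose is to give a simpler proof under the same hypotheses (see Theorems \ref{Big} and \ref{Reduced} and Corollary \ref{Classical}). All questions of convergence are answered by Lemma \ref{Key}, which takes a few lines, and the only outside results required are basic facts about C*-algebras and Hilbert modules. We also obtain the essential quotient of $\Cr$. The further results of \cite{Bice} on multipliers, bimodules, the essential norm and morphisms are not reproved here.

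\subsection*{Related Work}

The convolution formula in reduced C*-algebras is due to Zeller-Meier \cite{ZM} for twisted crossed products by discrete groups and to Renault \cite[Proposition II.4.2]{Renault} for \'etale groupoids with a cocycle (see \cite[Proposition 2.8]{BFPR} for twists). Duwenig, Williams and Zimmerman \cite[Theorem 1.1]{DWZ} proved it for separable saturated Fell bundles over second countable locally compact Hausdorff \'etale groupoids. They obtain convergence from internal tensor products of imprimitivity bimodules.

Bice obtains convergence from a Cauchy--Schwarz estimate for partial convolution sums. With it he establishes criteria for products to exist, submultiplicativity, the C*-identity and, by a limiting argument, associativity \cite[2.1--2.13 and 3.1--3.3]{Bice}. The regular representation comes at the end. We construct the operator first. After that, the C*-algebra structure requires no estimate for convolution sums, no tensor products and no interchange of infinite sums.

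The definitions of $\|\cdot\|_\bb$, $\cB$ and $\Cc$ are Bice's, and our elementary arguments about slices (Propositions \ref{Bicompact} and \ref{Order}, Lemma \ref{Slices} and the proof of Theorem \ref{Reduced}) follow his. Columns of sections already appear as Hilbert module vectors in \cite[Lemma 3.2 and Proposition 3.7]{DWZ}, and the limit used in Lemma \ref{Key} appears in the proof of \cite[Proposition 3.2]{Bice}, after convergence has been established by the estimate. Our model is the classical description of a group von Neumann algebra by convolution operators \cite[\S6.7]{KR}. A scalar version of that description for \'etale groupoids can be found in \cite{JZZ}.

\subsection*{Motivation}

Suppose $\Gamma$ is a discrete group and convolution by $a\in\ell^2(\Gamma)$ extends from finitely supported functions to a bounded operator $\lambda(a)$ on $\ell^2(\Gamma)$. There are two ways to see that $\sum_\beta a(\gamma\beta^{-1})h(\beta)$ converges for $h\in\ell^2(\Gamma)$. One is to apply H\"older's inequality, and it is this step that \cite{DWZ} and \cite{Bice} work to replace. The other is to expand $h$ in the standard basis, apply $\lambda(a)$ and read off the coordinate at $\gamma$.

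The second way only needs the finite truncations of $h$ to converge to $h$, which remains true in a direct sum of Hilbert modules. For a groupoid, we apply it with $h$ equal to a \emph{column} of a section $b$, meaning the part of $b$ lying over one source fibre. The whole proof then comes down to the familiar rule for matrices:
\[\text{each column of $ab$ is $\lambda(a)$ applied to the corresponding column of $b$.}\]

\section{Preliminaries}

We begin with the definitions, which agree with those of \cite{Bice}.

\subsection{\'Etale Groupoids}

Let $\Gamma$ be a groupoid with unit space $\Gamma^0$, source map $\src$ and range map $\rng$. For $x\in\Gamma^0$, write $\Gamma x=\src^{-1}\{x\}$. A \emph{slice} is a subset on which both $\src$ and $\rng$ are injective. A topological groupoid is \emph{\'etale} if $\src:\Gamma\rightarrow\Gamma$ is open or, equivalently, a local homeomorphism. In this case products and inverses of open slices are open slices, and $\src$ and $\rng$ map each open slice homeomorphically onto an open subset of $\Gamma^0$.

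\begin{dfn}
A compact subset $K$ of an open slice is \emph{bicompact} if $\src[K]$ and $\rng[K]$ are closed in $\Gamma^0$.
\end{dfn}

\begin{prp}\label{Bicompact}
In an \'etale groupoid, the product of bicompact sets $K$ and $L$ is bicompact.
\end{prp}

\begin{proof}
Certainly $KL$ lies in an open slice. The homeomorphism $\rng\circ\src|_K^{-1}$ from $\src[K]$ to $\rng[K]$ takes the closed set $\src[K]\cap\rng[L]$ onto $\rng[KL]$. So $\rng[KL]$ is closed in $\rng[K]$, and hence is compact and closed in $\Gamma^0$. The same goes for $\src[KL]$. Lastly, $KL$ is homeomorphic to $\rng[KL]$ and so is compact.
\end{proof}

\subsection{Fell Bundles}

A \emph{Banach bundle} is an open continuous surjection $\rho:B\twoheadrightarrow\Gamma$ whose fibres $B_\gamma$ are Banach spaces, such that addition and multiplication by each scalar are continuous, the norm is upper semicontinuous, and $b_i\rightarrow0_\gamma$ whenever $\rho(b_i)\rightarrow\gamma$ and $\|b_i\|\rightarrow0$.

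\begin{dfn}[cf.\ \cite{Kumjian}]
A \emph{Fell bundle} is a Banach bundle over an \'etale groupoid with a continuous associative product, given by bilinear maps $B_\alpha\times B_\beta\rightarrow B_{\alpha\beta}$ for composable $\alpha$ and $\beta$, and a continuous involution, given by antilinear maps $B_\gamma\rightarrow B_{\gamma^{-1}}$, such that
\[(bc)^*=c^*b^*,\qquad\|bc\|\leq\|b\|\|c\|,\qquad\|b^*b\|=\|b\|^2\qquad\text{and}\qquad b^*b\geq0.\]
\end{dfn}

The first three conditions make the involution isometric and make $B_x$ a C*-algebra, for each $x\in\Gamma^0$, which gives meaning to the fourth.
\begin{center}
\textbf{From now on we fix a Fell bundle $\rho:B\twoheadrightarrow\Gamma$.}
\end{center}

\begin{prp}\label{Order}
If $b,c\in B$ are composable then $(bc)^*(bc)\leq\|b\|^2c^*c$.
\end{prp}

\begin{proof}
Adjoin a unit to the C*-algebra containing $b^*b$ and let $d=\sqrt{\|b\|^21-b^*b}$. Then $dc$ makes sense in $B_{\rho(c)}$ and $\|b\|^2c^*c-(bc)^*(bc)=(dc)^*(dc)\geq0$.
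\end{proof}

Sections of $\rho$ are not assumed to be continuous. The support of a section $a$ is $\supp(a)=\{\gamma:a(\gamma)\neq0\}$. For $\Delta\subseteq\Gamma$, let $a_\Delta$ be the section equal to $a$ on $\Delta$ and zero elsewhere. The \emph{columns} of $a$ are the sections $a_{\Gamma x}$, for $x\in\Gamma^0$. We identify each $c\in B_\beta$ with the section taking the value $c$ at $\beta$ and zero elsewhere. These span the space $\cF$ of finitely supported sections.

The involution and convolution of sections are given by
\[a^*(\gamma)=a(\gamma^{-1})^*\qquad\text{and}\qquad ab(\gamma)=\sum_{\beta\in\Gamma\src(\gamma)}a(\gamma\beta^{-1})b(\beta).\]
All sums are norm limits of their nets of finite partial sums, and $ab$ is \emph{defined} if the sum converges for every $\gamma$. This is automatic when $b\in\cF$. If $ab$ is defined then so is $b^*a^*=(ab)^*$, because the involution on $B$ is isometric. We also set
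\[\|a\|_\infty=\sup_{\gamma\in\Gamma}\|a(\gamma)\|\qquad\text{and}\qquad\|a\|_2=\sup_{x\in\Gamma^0}\ \sup_{\text{finite }F\subseteq\Gamma x}\Big\|\sum_{\gamma\in F}a(\gamma)^*a(\gamma)\Big\|^{1/2}.\]

\subsection{Hilbert Modules}

We use three facts from \cite[Chapter 1]{Lance}. An inner product module over a C*-algebra satisfies $\|\langle g,h\rangle\|\leq\|g\|\|h\|$, its completion $H$ is a Hilbert module, and the adjointable operators on $H$ form a C*-algebra $\mathsf{B}(H)$.

Let $D$ be the $c_0$-direct sum of the C*-algebras $B_x$, for $x\in\Gamma^0$. Then $\cF$ is an inner product $D$-module, with norm $\|\cdot\|_2$, under
\[(fd)(\gamma)=f(\gamma)d(\src(\gamma))\qquad\text{and}\qquad\langle f,g\rangle=\sum_{\gamma\in\Gamma}f(\gamma)^*g(\gamma).\]
Let $H$ be its completion. This is the direct sum of the Hilbert modules $B_\gamma$, and we recall its standard description. From here on, $F$ ranges over the finite subsets of $\Gamma$, directed by inclusion.

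\begin{prp}\label{Module}
We may identify $H$ with the space of sections $h$ for which $\sum_\gamma h(\gamma)^*h(\gamma)$ converges in $D$, with norm and inner product given by the formulas above. The evaluations $h\mapsto h(\gamma)$ are contractive and $h_F\rightarrow h$, for all $h\in H$.
\end{prp}

\begin{proof}
A finite sum of positive elements dominates its subsums, so the evaluations and the maps $f\mapsto f_F$ are contractive on $\cF$ and extend to $H$. The contractions $h\mapsto h_F$ converge pointwise to the identity on $\cF$, and hence on $H$. Thus $h\in H$ is determined by its values, $\|h\|=\sup_F\|h_F\|_2=\|h\|_2$ and $\langle g,h\rangle=\lim_F\langle g_F,h_F\rangle=\sum_\gamma g(\gamma)^*h(\gamma)$. Conversely, if $h$ is a section and $\sum_\gamma h(\gamma)^*h(\gamma)$ converges then $(h_F)$ is Cauchy, and its limit in $H$ has the same values as $h$.
\end{proof}

\section{Products and Norms}

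The topologies of $B$ and $\Gamma$ play no part until \S\ref{ReducedSection}.

\subsection{The $\bb$-Norm}

For any section $a$, let
\[\|a\|_\bb=\sup\{\|af\|_2:f\in\cF\text{ and }\|f\|_2\leq1\},\]
and let $\Sb$ consist of the sections for which this is finite.

\begin{prp}\label{Complete}
We always have $\|a\|_\infty\leq\|a\|_2\leq\|a\|_\bb$, and $\Sb$ is a Banach space.
\end{prp}

\begin{proof}
The first inequality is clear. For the second, take finite $F\subseteq\Gamma x$ and let $d=\langle a_F,a_F\rangle\in B_x$. As $\langle a_Fd,a_Fd\rangle=d^3$,
\[\|d\|^{3/2}=\|a_Fd\|_2=\|(ad)_F\|_2\leq\|a\|_\bb\|d\|,\]
and so $\|a_F\|_2=\|d\|^{1/2}\leq\|a\|_\bb$.

In particular, a $\bb$-Cauchy sequence $(a_n)$ has a pointwise limit $a$. The $\bb$-norm is a supremum of seminorms $a\mapsto\|(af)_F\|_2$, each depending continuously on finitely many values of $a$. Hence $\|a-a_n\|_\bb\leq\liminf_m\|a_m-a_n\|_\bb\rightarrow0$.
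\end{proof}

\subsection{Convolution}

We will work with the following sections.

\begin{dfn}
Let $\cA$ consist of those $a\in\Sb$ whose columns all lie in $H$.
\end{dfn}

By Proposition \ref{Module}, the column $a_{\Gamma x}$ of a section $a$ lies in $H$ exactly when $a^*a(x)=\sum_{\gamma\in\Gamma x}a(\gamma)^*a(\gamma)$ converges. If this holds for all $x$ then $a\cF\subseteq H$ because, for $c\in B_\beta$, we have the convergent sum
\begin{equation}\label{Translate}
\sum_{\gamma\in\Gamma}ac(\gamma)^*ac(\gamma)=\sum_{\alpha\in\Gamma\rng(\beta)}c^*a(\alpha)^*a(\alpha)c=c^*\big(a^*a(\rng(\beta))\big)c.
\end{equation}
So, for $a\in\cA$, the map $f\mapsto af$ extends from $\cF$ to a bounded linear operator $\lambda(a)$ on $H$ with
\[\|\lambda(a)\|=\|a\|_\bb.\]

\begin{lem}\label{Key}
If $a\in\cA$ and $h\in H$ then $ah$ is defined and equals $\lambda(a)h$.
\end{lem}

\begin{proof}
As $h_F\rightarrow h$, and both $\lambda(a)$ and evaluation at $\gamma$ are continuous,
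\[(\lambda(a)h)(\gamma)=\lim_F\,(ah_F)(\gamma)=\lim_F\sum_{\beta\in F\cap\Gamma\src(\gamma)}a(\gamma\beta^{-1})h(\beta).\]
The last limit is the definition of $ah(\gamma)$.
\end{proof}

\section{Algebras}

\subsection{The Big C*-Algebra}

First we ignore the involution.

\begin{prp}\label{Algebra}
Convolution is defined on all pairs in $\cA$ and makes it a Banach algebra, on which $\lambda$ is an isometric homomorphism.
\end{prp}

\begin{proof}
Take $a,b\in\cA$. The sum for $ab(\gamma)$ involves only the column $b_{\Gamma\src(\gamma)}\in H$. By Lemma \ref{Key}, $ab$ is therefore defined and has columns
\[(ab)_{\Gamma x}=\lambda(a)b_{\Gamma x}\in H.\]
Right multiplication by $c\in B_\beta$ is a bounded linear map between fibres, so
\[((ab)c)(\gamma\beta)=\sum_{\delta\in\Gamma\rng(\beta)}a(\gamma\delta^{-1})b(\delta)c=(a(bc))(\gamma\beta),\quad\text{for all }\gamma\in\Gamma\rng(\beta).\]
Both $(ab)c$ and $a(bc)$ vanish off $\Gamma\src(\beta)$, so they are equal. By linearity and Lemma \ref{Key}, $(ab)f=\lambda(a)\lambda(b)f$, for all $f\in\cF$. Thus $ab\in\cA$ and $\lambda(ab)=\lambda(a)\lambda(b)$. As $\lambda$ is a linear isometry, $\cA$ inherits the normed algebra axioms from the bounded operators on $H$.

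Finally, $\bb$-convergence implies convergence of each column in the $2$-norm, by Proposition \ref{Complete}. As $H$ is complete, $\cA$ is closed in $\Sb$.
\end{proof}

Recall that Bice's \emph{big C*-algebra} is
\[\cB=\{a\in\Sb:a^*a\text{ and }aa^*\text{ are defined}\}.\]

\begin{thm}\label{Big}
Under convolution and the $\bb$-norm, $\cB=\cA\cap(\cA)^*$ is a C*-algebra and $\lambda:\cB\rightarrow\mathsf{B}(H)$ is an isometric *-homomorphism.
\end{thm}

\begin{proof}
Take $a\in\cB$. As $a^*a$ and $aa^*$ converge at each unit, the columns of $a$ and $a^*$ lie in $H$. So $a\in\cA$ and $a^*\cF\subseteq H$. For $f,g\in\cF$, we have the finite sum
\[\langle a^*g,f\rangle=\sum_{\src(\gamma)=\src(\beta)}g(\gamma)^*a(\gamma\beta^{-1})f(\beta)=\langle g,\lambda(a)f\rangle.\]
By continuity, the outer terms agree for all $f\in H$. Taking $f=a^*g$ gives $\|a^*g\|_2\leq\|a\|_\bb\|g\|_2$. Thus $a^*\in\cA$ and $\lambda(a^*)$ is adjoint to $\lambda(a)$. This shows that $\cB\subseteq\cA\cap(\cA)^*$, and the reverse inclusion holds because all products in $\cA$ are defined.

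As $(ab)^*=b^*a^*$, Proposition \ref{Algebra} now shows that $\cB$ is a *-algebra which $\lambda$ embeds isometrically in $\mathsf{B}(H)$. If $(a_n)$ is Cauchy in $\cB$ then so is $(a_n^*)$. Both converge in $\cA$, and hence pointwise, so their limits are $a$ and $a^*$ for some $a\in\cB$. Thus $\cB$ is complete.
\end{proof}

\subsection{The Reduced C*-Algebra}\label{ReducedSection}

For $K\subseteq\Gamma$, let $\cC(K)$ consist of the sections that vanish off $K$ and are continuous, as maps on $\Gamma$, at each point of $K$. Let
\[\Cc=\mathrm{span}\bigcup\{\cC(K):K\text{ is bicompact}\}.\]
When $\Gamma$ is locally compact and Hausdorff, a partition of unity shows that these are just the continuous compactly supported sections.

\begin{lem}\label{Slices}
If $\supp(a)$ is a slice and $\|a\|_\infty<\infty$ then $a\in\cB$.
\end{lem}

\begin{proof}
The sums defining $a^*a$ and $aa^*$ have at most one non-zero term. For $f\in\cF$, each non-zero value of $af$ is a single product $af(\alpha\beta)=a(\alpha)f(\beta)$, and each $\beta$ occurs at most once. So $\langle af,af\rangle\leq\|a\|_\infty^2\langle f,f\rangle$, by Proposition \ref{Order}, and hence $\|a\|_\bb\leq\|a\|_\infty$.
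\end{proof}

\begin{thm}\label{Reduced}
The closure $\Cr$ of $\Cc$ in $\Sb$ is a C*-subalgebra of $\cB$.
\end{thm}

\begin{proof}
By Theorem \ref{Big}, it is enough to show that $\Cc$ is a *-subalgebra of $\cB$. Take $a\in\cC(K)$ and $b\in\cC(L)$, where $K$ and $L$ are bicompact subsets of open slices $U$ and $V$. The function $\gamma\mapsto\|a(\gamma)\|$ is upper semicontinuous on the compact set $K$ and thus bounded, so $a\in\cB$, by Lemma \ref{Slices}. Also $a^*\in\cC(K^{-1})$.

The product $ab$ vanishes off $KL$. For $\gamma$ in the open set $UV$,
\[ab(\gamma)=a(\alpha)b(\beta),\quad\text{where}\quad\alpha=\rng|_U^{-1}(\rng(\gamma))\quad\text{and}\quad\beta=\src|_V^{-1}(\src(\gamma)).\]
Here $\alpha$ and $\beta$ depend continuously on $\gamma$, and they lie in $K$ and $L$ when $\gamma\in KL$. So $ab\in\cC(KL)$, which is contained in $\Cc$, by Proposition \ref{Bicompact}.
\end{proof}

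Let $H_x$ be the Hilbert $B_x$-module of those $h\in H$ supported in $\Gamma x$. For $a\in\cB$, the operator $\lambda(a)$ restricts to $\lambda_x(a)\in\mathsf{B}(H_x)$. The \emph{classical reduced C*-algebra} is the closure of $\Cc$ in the left regular representation $(\lambda_x)_{x\in\Gamma^0}$ (cf.\ \cite[Lemma 3.1]{DWZ}).

\begin{cor}\label{Classical}
The left regular representation is isometric on $\cB$ and takes $\Cr$ isomorphically onto the classical reduced C*-algebra.
\end{cor}

\begin{proof}
As $(ah)_{\Gamma x}=ah_{\Gamma x}$ and $\|h\|_2=\sup_x\|h_{\Gamma x}\|_2$, we have $\|a\|_\bb=\sup_x\|\lambda_x(a)\|$. An isometry takes the complete space $\Cr$ onto the closure of the image of $\Cc$.
\end{proof}

The inverse isomorphism is Renault's $j$-map, so this also recovers the convolution formula of \cite[Theorem 1.1]{DWZ}.

\begin{rmk}
In \cite{Bice}, the regular representation acts on the module $\cH$ of sections $h$ with $\|h\|_2<\infty$ and $h^*h$ defined. This is just the $\ell^\infty$-product of the $H_x$, on which convolution by $a$ is the operator $(\lambda_x(a))_x$, so Corollary \ref{Classical} applies to it as well. Indeed, the columns of any $h\in\cH$ lie in $H$. Conversely, suppose $\|h\|_2<\infty$ and the columns of $h$ lie in $H$. For finite $F\subseteq\Gamma\src(\gamma)$, the partial sum $c=(h^*h_F)(\gamma)$ satisfies $c^*c=\langle hc,h_F\rangle$. By \eqref{Translate}, $\|hc\|_2\leq\|h\|_2\|c\|$, so $\|c\|\leq\|h\|_2\|h_F\|_2$. Thus $h^*h(\gamma)$ converges, by the Cauchy criterion.
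\end{rmk}

\begin{xpl}
Take the trivial bundle over $\mathbb{Z}$ with fibre $c_0(\mathbb{Z})$ and let $a(n)=t_n\delta_n$, for scalars $t_n$. Then $af(m)(k)=t_kf(m-k)(k)$, so $\|a\|_\bb=\sup_n|t_n|$, while $a^*a(0)=\sum_n|t_n|^2\delta_n$. Taking $t_n=1$ gives $a\in\Sb\setminus\cA$, so the condition on columns cannot be dropped. Taking $t_n=(1+|n|)^{-1/2}$ gives $a\in\Cr$ for which the sum $a^*a(0)$ does not converge absolutely.
\end{xpl}

\subsection{The Essential C*-Algebra}

Let $\Cm$ consist of the elements of $\Cr$ with meagre support. Following \cite{Bice} (see also \cite{EP} and \cite{KM}), the \emph{essential C*-algebra} is $\Cr/\Cm$, which makes sense by the following.

\begin{cor}
$\Cm$ is a closed ideal of $\Cr$.
\end{cor}

\begin{proof}
The $\bb$-limit of a sequence is supported in the union of the supports of its terms, so $\Cm$ is a closed *-invariant subspace. If $b$ is supported in an open slice $V$ then $\supp(ab)\subseteq\supp(a)V$. Right multiplication by $V$ is a homeomorphism between the open sets $\src^{-1}[\rng[V]]$ and $\src^{-1}[\src[V]]$, so it preserves meagreness. Hence $\Cm\Cc\subseteq\Cm$, and the result follows on taking limits and adjoints.
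\end{proof}

\begin{thebibliography}{BFPR21}

\bibitem[Bic23]{Bice}
T.~Bice, \emph{Sections of Fell bundles over \'etale groupoids}, arXiv:2312.01161 (2023).

\bibitem[BFPR21]{BFPR}
J.~H. Brown, A.~H. Fuller, D.~R. Pitts and S.~A. Reznikoff, \emph{Graded C*-algebras and twisted groupoid C*-algebras}, New York J. Math. \textbf{27} (2021), 205--252.

\bibitem[DWZ22]{DWZ}
A.~Duwenig, D.~P. Williams and J.~Zimmerman, \emph{Renault's $j$-map for Fell bundle C*-algebras}, J. Math. Anal. Appl. \textbf{516} (2022); arXiv:2203.01165.

\bibitem[EP22]{EP}
R.~Exel and D.~R. Pitts, \emph{Characterizing groupoid C*-algebras of non-Hausdorff \'etale groupoids}, Lecture Notes in Math. 2306, Springer, 2022.

\bibitem[JZZ22]{JZZ}
B.~Jiang, J.~Zhang and J.~Zhang, \emph{Quasi-locality for \'etale groupoids}, arXiv:2211.09428 (2022).

\bibitem[KR86]{KR}
R.~V. Kadison and J.~R. Ringrose, \emph{Fundamentals of the theory of operator algebras, Vol.~II}, Academic Press, 1986.

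\bibitem[Kum98]{Kumjian}
A.~Kumjian, \emph{Fell bundles over groupoids}, Proc. Amer. Math. Soc. \textbf{126} (1998), 1115--1125.

\bibitem[KM21]{KM}
B.~K. Kwa\'sniewski and R.~Meyer, \emph{Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness}, Doc. Math. \textbf{26} (2021), 271--335.

\bibitem[Lan95]{Lance}
E.~C. Lance, \emph{Hilbert C*-modules}, London Math. Soc. Lecture Note Ser. 210, Cambridge University Press, 1995.

\bibitem[Ren80]{Renault}
J.~Renault, \emph{A groupoid approach to C*-algebras}, Lecture Notes in Math. 793, Springer, 1980.

\bibitem[ZM68]{ZM}
G.~Zeller-Meier, \emph{Produits crois\'es d'une C*-alg\`ebre par un groupe d'automorphismes}, J. Math. Pures Appl. \textbf{47} (1968), 101--239.

\end{thebibliography}

\end{document}
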